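\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{defi-theo}[prop]{Definition-Theorem}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\def\Ob{\mathrm{Ob}}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\fC{\mathfrak C}
\def\fN{\mathfrak N}
\def\fG{\mathfrak G}
\def\fD{\mathfrak D}
\def\Lam{\Lambda}
\def\eps{\epsilon}
\def\virt{^{\mathrm{vir}}}
\def\spto{\rightsquigarrow}

\title[Quadratic semi-perfect obstruction theory]{Quadratic semi-perfect obstruction theory and virtual cycles of derived objects on fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

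\begin{document}

\begin{abstract}
We construct virtual cycles from local obstruction theories that need not be perfect or self-dual, and that are glued only through their obstruction spaces at points. These spaces carry quadratic forms, which may be degenerate and of varying rank. When the forms vanish, we obtain an integral refinement of the Chang--Li cycle under weaker hypotheses. When they are nondegenerate, we obtain a semi-perfect version of the Oh--Thomas cycle. It applies to every oriented Deligne--Mumford stack that is smooth over the moduli of derived objects on a Calabi--Yau fourfold.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to extend the semi-perfect obstruction theory of Chang and Li \cite{CL} far enough to include Calabi--Yau fourfolds. Their main theorem gives a rational virtual cycle on a proper Deligne--Mumford stack with local perfect obstruction theories, provided the obstruction sheaves glue compatibly with the obstruction classes. We show that the local theories need not be perfect, that only their obstruction spaces at points need be glued, and that a quadratic relation among the obstructions raises the virtual dimension by half of its rank.

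Let $f:X\to\cM$ be a morphism of Deligne--Mumford type between algebraic stacks, and assume that $X$ has affine stabilizers. A \emph{quadratic semi-perfect obstruction theory} of $f$ (Definition \ref{main-def}) is given by obstruction theories of arbitrary amplitude on charts of $X$. Their obstruction spaces $\Ob_p$ are identified point by point, compatibly with the obstruction classes and with limits along arcs. Each $\Ob_p$ carries an oriented quadratic form $q_p$, possibly degenerate, which is continuous along arcs and vanishes on the intrinsic normal cone. In place of perfectness we ask that
$$d=\dim T^0_p-\dim\Ob_p+\tfrac12\rank q_p$$
be an integer independent of $p$, where $T^0_p$ is the relative tangent space. Each of the three terms may jump.

\begin{theo}\label{main}
A quadratic semi-perfect obstruction theory $\phi$ of $f$ determines a bivariant class
$$f^!_\phi:A_*(\cM)\longrightarrow A_{*+d}(X)$$
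on Chow groups with coefficients in $\mathbb Z[1/2]$, and with coefficients in $\mathbb Z$ if all $q_p$ vanish. For $\cM$ of pure dimension, the virtual cycle $[X,\phi]\virt=f^!_\phi[\cM]$ has the following properties.
\begin{enumerate}
\item It is deformation invariant and compatible with smooth pullback.
\item A semi-perfect obstruction theory is a quadratic one with $q_p=0$. In the setting of \cite{CL}, $[X,\phi]\virt$ is an integral lift of the Chang--Li cycle.
\item An oriented isotropic three-term symmetric obstruction theory of even rank on a quasi-projective scheme is a quadratic one with $q_p$ nondegenerate, and $[X,\phi]\virt$ is its Oh--Thomas cycle.
\end{enumerate}
\end{theo}

We assume no properness, separatedness or resolution property, and $\cM$ may be singular. Section 5 shows that $2$ must be inverted in general, and that deformation invariance fails without the main hypotheses.

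As an application, we construct the virtual cycle of any oriented Deligne--Mumford stack that is smooth over the stack of derived objects on a Calabi--Yau fourfold (Theorem \ref{cy4}). The spaces of framed objects used in wall-crossing are of this kind. Bojko showed that they may fail to carry the expected global symmetric obstruction theory, and noted that the local obstruction theories used for threefolds had no fourfold counterpart \cite[\S1.6, \S6.3]{Bo}. For separated algebraic spaces with the resolution property, Bojko, Kuhn, Liu and Thimm \cite{BKLT} bypass this difficulty by passing to an affine bundle.

\medskip
Virtual cycles go back to \cite{LT,BF}. After \cite{CL}, Kiem \cite{Ki} proved localization theorems for semi-perfect theories, Lee \cite{Le} constructed their virtual pullbacks, and Kiem and Savvas \cite{KS} obtained virtual structure sheaves from a stronger gluing. These works use two-term complexes and intersect inside the obstruction sheaf. The fourfold cycles of \cite{BJ,OT} use a global self-dual complex, as do Park's pullbacks \cite{Pa}, which reach Deligne--Mumford stacks with rational coefficients.

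For longer complexes the obstruction spaces are not the fibers of an obstruction sheaf, so the method of \cite{CL} does not apply. We work instead on the intrinsic normal cone itself. After a projective base change, its tautological vector lies in a maximal isotropic subspace of the obstruction space. Part of this subspace is glued by the cotangent complex, and the quotient is a vector bundle glued by the pointwise data. The idea of treating one integral cycle at a time on a suitable model is taken from \cite{CL}; compare also the blowup method of \cite{KP}. The sign rule for Euler classes of maximal isotropic subbundles, and the descent from isotropic flag bundles, are due to Edidin and Graham \cite{EG}.

\medskip
\noindent{\bf Convention}. Schemes and stacks are of finite type over an algebraically closed field $k$ of characteristic zero, except for the sources of points and arcs. A \emph{point} is a morphism from the spectrum of any field over $k$. An \emph{arc} is a morphism from the spectrum of a discrete valuation ring $R$ over $k$; its generic and closed points are written $\eta$ and $o$. Data attached to points are always required to be compatible with field extensions. They then satisfy Galois descent, and we extend fields without comment. A \emph{modification} is a projective birational morphism with normal integral source. Pullbacks of complexes are derived.

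We write $A_*$ for Kresch's Chow groups \cite{Kr} with $2$ inverted, and $e$ for the top Chern class. A \emph{bivariant class} for $Y'\to Y$ is a system of maps $A_*(Z)\to A_*(Z\times_YY')$, for all representable $Z\to Y$, that commutes with projective pushforward, flat pullback, and refined Gysin maps of regular closed immersions. It then commutes with first Chern classes.

\section{Limits in the obstruction spaces}

Let $L=\tau_{\ge-1}\mathbb L_{X/\cM}$, and let $\fC\subset\fN$ be the intrinsic normal cone and the intrinsic normal sheaf of $f$ \cite{BF}. In this section $S$ is an affine scheme over $X$. We attach vector bundles to subspaces of the generic obstruction space, and prove that they depend only on pointwise data.

\begin{defi}
An obstruction complex on $S$ is a morphism $\phi:E\to L|_S$ in the derived category, where $E$ has coherent cohomology in degrees $\le0$, such that $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective.
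\end{defi}

This condition is stable under pullback. For a point $p:\Spec\kappa\to S$ put
$$T^i_p=\Ext^i(p^*L,\kappa)\quad(i=0,1),\qquad \Ob_p=\Ob(\phi,p)=\Ext^1(p^*E,\kappa).$$
The space $T^1_p$ is the set of isomorphism classes of $\kappa$-points in the fiber of $\fN$, and $\phi$ makes it a subspace of $\Ob_p$.

Let $\gamma:\Spec R\to S$ be an arc. We say that $u_0\in\Ob_o$ is a \emph{limit} of $u\in\Ob_\eta$, and write $u\spto u_0$, if both are images of one element of $\Ext^1(\gamma^*E,R)$. A vector may have no limit or many. For a subspace $\Lam\subset\Ob_\eta$, the limits of its vectors form a subspace $\lim\Lam\subset\Ob_o$.

\begin{defi}\label{equiv}
A pointwise equivalence of obstruction complexes $\phi$ and $\phi'$ is a system of linear isomorphisms $\psi_p:\Ob(\phi,p)\to\Ob(\phi',p)$ that restrict to the identity on $T^1_p$, such that along every arc
$$u\spto u_0\iff\psi_\eta(u)\spto\psi_o(u_0).$$
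\end{defi}

To compute, write $\tau_{\ge-1}(L|_S)=[\cI\to F]$ with $F$ free. Choose a free resolution of $E$ with $F$ in degree zero. After a homotopy, $\tau_{\ge-1}E=[\cE\to F]$ maps to $[\cI\to F]$ by the identity of $F$ and a surjection $\cE\to\cI$. Dually we have a vector bundle and two abelian cones
$$T=F^\vee\longrightarrow N=\Spec\Sym\cI\ \subset\ V=\Spec\Sym\cE .$$
Then $\fN|_S=[N/T]$, and for every $\Spec A\to S$,
$$\Ext^1(E|_A,A)=\operatorname{coker}\bigl(T(A)\to V(A)\bigr).$$
At a point the kernel of this map is $T^0_p$. Enlarging $F$ adds the same trivial summand to $T$, $N$ and $V$, so nothing below depends on $F$.

Along an arc, $V(R)=\Hom(\gamma^*\cE,R)$ is a lattice in $V(\eta)$, and its reduction injects into $V(o)$. The vectors of $V(R)$ whose generic class lies in $\Lam$ form a direct summand containing the image of $T(R)$. The reduction of this summand is the preimage of $\lim\Lam$ in $V(o)$. Counting its rank in two ways gives
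\begin{equation}\label{dim}
\dim\lim\Lam-\dim T^0_o=\dim\Lam-\dim T^0_\eta .
\end{equation}

Suppose now that $S$ is normal and integral, and let $\Lam$ be a subspace of the generic obstruction space. Its preimage in the generic fiber of $V$ is dual to a quotient of the generic fiber of $\cE$. Let $\cE_\Lam$ be the image of $\cE$ in that quotient. For the zero subspace, $\cE_0$ is the image of $\cE\to F$.

\begin{defi}
We call $\Lam$ regular if $\cE_0$ and $\cE_\Lam$ are locally free. In that case $V_\Lam\subset V$ is the subbundle dual to $\cE_\Lam$, and $\Lam_p\subset\Ob_p$ is the image of its fiber at $p$. For regular subspaces $J\subset\Lam$ we put $\langle\Lam/J\rangle=V_\Lam/V_J$.
\end{defi}

Regularity is local in the smooth topology. Since $V_J$ contains the image of $T$, the vector bundle $\langle\Lam/J\rangle$ has fibers $\Lam_p/J_p$.

Call an arc \emph{dominant} if $\eta$ lies over the generic point of $S$. Every non-generic point of $S$ is the center of a dominant arc. For such an arc, $V_\Lam(R)=V(R)\cap V_\Lam(\eta)$. Hence
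\begin{equation}\label{limits}
\text{the pairs $u\spto u_0$ with $u\in\Lam$ are the classes of the elements of $V_\Lam(R)$.}
\end{equation}
In particular $\Lam_o=\lim\Lam$. The main result of this section replaces \cite[Prop.\ 2.10]{CL}.

\begin{prop}\label{glue}
Let $S$ be normal and integral, let $\psi$ be a pointwise equivalence of $\phi$ and $\phi'$, and let $J\subset\Lam$ be regular for $\phi$. Then their images $J'\subset\Lam'$ are regular for $\phi'$, we have $\psi_p(\Lam_p)=\Lam'_p$ for all $p$, and the $\psi_p$ induce an isomorphism of vector bundles $\langle\Lam/J\rangle\cong\langle\Lam'/J'\rangle$.
\end{prop}

\begin{proof}
Use the same $T\to N$ for both complexes, so that $N\subset V$ and $N\subset V'$. The bundle $V_0$ lies in $N$, and so it is also a subbundle of $V'$. As $S$ is affine it is a direct summand, and $\bar V'=V'/V_0$ is an abelian cone whose generic fiber is the obstruction space of $\phi'$. Put $D=V_\Lam/V_0$.

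Along a dominant arc, $\bar V'(R)$ is the set of vectors that have a limit, and $D(R)$ is the set of vectors of $\Lam$ that have a limit. Therefore
$$\psi_\eta\bigl(D(R)\bigr)=\Lam'\cap\bar V'(R).$$
Apply this to the local rings of codimension one. By normality, the generic map extends to a linear morphism $j:D\to\bar V'$. For an arbitrary dominant arc, the same identity says that $j(D(R))$ is saturated in $\bar V'(R)$. The reduction of $\bar V'(R)$ injects into $\bar V'(o)$, so $j$ is injective on every fiber. Thus $j$ embeds $D$ as a subbundle, whose preimage in $V'$ is $V'_{\Lam'}$. This shows that $\Lam'$ is regular and that $\langle\Lam/0\rangle\cong\langle\Lam'/0\rangle$. The same holds for $J$, and we pass to quotients.

It remains to identify the fibers. Let $v\in V_\Lam(R)$ have classes $u\spto u_0$. By \eqref{limits}, some $v'\in V'_{\Lam'}(R)$ has classes $\psi_\eta(u)\spto\psi_o(u_0)$. Modulo $V_0$ we have $j(v)=v'$, because this holds generically. So $\psi_o(\Lam_o)\subset\Lam'_o$, with equality by symmetry, and the fiber of $j$ at $o$ is induced by $\psi_o$.
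\end{proof}

Let $q$ be a quadratic form on a vector space $O$. We call $\Lam\subset O$ \emph{Lagrangian} if $\Lam^\perp=\Lam$. Equivalently, $q|_\Lam=0$ and $\dim\Lam=\dim O-\frac12\rank q$. If the rank is even, every isotropic subspace lies in a Lagrangian after a finite field extension. If $q=0$, the only Lagrangian is $O$.

\begin{defi}\label{quad}
A quadratic structure of dimension $d\in\mathbb Z$ on an obstruction complex consists of quadratic forms $q_p$ on the $\Ob_p$, and of signs $\eps(\Lam)=\pm1$ for their Lagrangians, such that:
\begin{enumerate}
\item[(Q1)] $\dim T^0_p-\dim\Ob_p+\frac12\rank q_p=d$ for all $p$;
\item[(Q2)] if $u\spto u_0$ along an arc, then $q_\eta(u)$ lies in $R$ and has residue $q_o(u_0)$;
\item[(Q3)] $\eps(\Lam)\eps(\Lam')=(-1)^{\dim\Lam/(\Lam\cap\Lam')}$ for Lagrangians at one point, and $\eps(\lim\Lam)=\eps(\Lam)$ along every arc;
\item[(Q4)] $q_p$ vanishes on the vectors of $T^1_p$ that are points of $\fC$.
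\end{enumerate}
\end{defi}

In (Q3), the limit of a Lagrangian is Lagrangian by (Q1), (Q2) and \eqref{dim}. So if $\Lam$ is a regular Lagrangian, every $\Lam_p$ is a Lagrangian of the same sign.

\begin{lemm}\label{nondeg}
Let $S$ be normal and integral. Let $P$ be an isotropic subspace of the generic obstruction space that contains the radical, and suppose $P$ and $P^\perp$ are regular. Then the $q_p$ define a nondegenerate quadratic form on the bundle $\langle P^\perp/P\rangle$, whose rank is even.
\end{lemm}

\begin{proof}
By (Q2) in codimension one, the generic form extends to $V_{P^\perp}$. By (Q2) and \eqref{limits}, its fiber at $p$ is the pullback of $q_p$. Its radical contains $V_P$, so it descends to $\langle P^\perp/P\rangle$. There it is generically nondegenerate, of even rank $2m$ by (Q1).

Take a dominant arc with a given center, and extend it so that there is a Lagrangian $P\subset\Lam\subset P^\perp$ at $\eta$. Put $H=(P^\perp)_o$. By \eqref{dim}, both inclusions in $P_o\subset\lim\Lam\subset H$ have codimension $m$. Since $\lim\Lam$ is Lagrangian, the pairing embeds $H/\lim\Lam$ in the dual of $\lim\Lam$. Thus $H^\perp$ has codimension $m$ in $\lim\Lam$. It contains $P_o$, so it equals $P_o$, and $H/P_o$ is nondegenerate.
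\end{proof}

\section{Quadratic semi-perfect obstruction theory}

For schemes $U_\alpha$ over $X$ we write $U_{\alpha\beta}$ and $U_{\alpha\beta\gamma}$ for their fiber products. Definition \ref{equiv} makes sense over these algebraic spaces.

\begin{defi}\label{main-def}
A quadratic semi-perfect obstruction theory $\phi$ of $f$, of dimension $d$, consists of
\begin{enumerate}
\item a smooth covering of $X$ by affine schemes $U_\alpha$;
\item obstruction complexes $\phi_\alpha$ on $U_\alpha$, with quadratic structures of dimension $d$;
\item pointwise equivalences $\psi_{\alpha\beta}$ of $\phi_\alpha$ and $\phi_\beta$ over $U_{\alpha\beta}$, which preserve $q$ and $\eps$ and satisfy the cocycle condition at every point of $U_{\alpha\beta\gamma}$.
\end{enumerate}
\end{defi}

We fix such a $\phi$. It gives spaces $\Ob_p\supset T^1_p$, with forms and signs, at all points of $X$.

Let $Z$ be a normal integral stack over $X$. A \emph{chart} of $Z$ is an integral affine scheme smooth over some $Z\times_XU_\alpha$. A \emph{generic subspace} $\Lam$ on $Z$ assigns a subspace of $\Ob_z$ to each point $z$ representing the generic point of $Z$, compatibly with isomorphisms of points. We call it regular if it is so on every chart. By Proposition \ref{glue}, it suffices to test this on one covering by charts. By the same proposition, regular subspaces $J\subset\Lam$ give subspaces $J_z\subset\Lam_z$ at every point $z$ of $Z$, and a vector bundle $\langle\Lam/J\rangle$ on $Z$ with fibers $\Lam_z/J_z$. The cocycle condition for this bundle can be checked on fibers, since $Z$ is reduced.

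\begin{lemm}\label{modify}
{\rm(1)} Let $h:Z'\to Z$ be a morphism of normal integral stacks over $X$. Assume that $h$ is dominant, or that the zero subspace is regular on $Z'$. If $J\subset\Lam$ are regular on $Z$, then the spaces $J_{h(z)}\subset\Lam_{h(z)}$ define regular subspaces $h^*J\subset h^*\Lam$ on $Z'$, and $\langle h^*\Lam/h^*J\rangle\cong h^*\langle\Lam/J\rangle$.

{\rm(2)} Finitely many generic subspaces become regular on a modification of $Z$.
\end{lemm}

\begin{proof}
(1) On charts, $h^*V_\Lam$ is a subbundle containing the image of $T$, so it is the subbundle attached to $h^*\Lam$. If $h$ is dominant, this applies to $h^*0=0$. The resulting local isomorphisms are the identity on fibers, and therefore glue.

(2) First take the normalized blowup of the first nonzero Fitting ideal of $\Omega_{X/\cM}|_Z$. On a chart, this sheaf is the cokernel of $\cE\to F$. Choose generators of $\cE$ and write the map as a matrix. Its ideal of maximal nonvanishing minors is now invertible, so locally it is generated by one minor. By Cramer's rule, the corresponding columns form a basis of $\cE_0$. Thus the zero subspace is regular.

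Given $\Lam$ and a chart $S$, the generic fiber of $\cE_\Lam$ is a point of a Grassmannian of quotients of $\cE$. Let $S'$ be the normalization of its closure. A modification of $S$ makes $\Lam$ regular exactly when it dominates $S'$. The formation of $S'$ commutes with smooth base change, and by Proposition \ref{glue} it does not depend on which $\phi_\alpha$ is used. Hence the $S'$ glue to a proper birational $Z'\to Z$ on which $\Lam$ is regular. It is projective because $\det\langle\Lam/0\rangle^\vee$ is relatively ample. By (1), we can treat the given subspaces one after another.
\end{proof}

If $J\subset T^1$ is regular, the local quotients $[V_J/T]\subset[N/T]$ glue to a vector bundle stack
$$\fG_J\subset\fN|_Z,\qquad \rank\fG_J=\dim J-\dim T^0 .$$
For regular $J'\subset J$, the quotient $\fG_J/\fG_{J'}$ is the vector bundle $\langle J/J'\rangle$. This is where we use that the $\psi_{\alpha\beta}$ are the identity on $T^1$.

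We now construct a Gysin map for the vertex $s:X\to\fC$. For a representable $Z\to\fC$, let $Z_0=Z\times_\fC X$, and let $\tau$ be the tautological section of $\fN|_Z$. Its values $\tau(z)\in T^1_z$ are isotropic by (Q4).

\begin{defi}
A Lagrangian triple $(Z,J,\Lam)$ consists of a normal integral stack $Z$, representable over $\fC$, and regular generic subspaces $J\subset\Lam$, such that $\tau\in J\subset T^1$ and $\Lam$ is Lagrangian.
\end{defi}

For such a triple, $\tau$ factors through $\fG_J$, and $Z_0$ is the fiber product of $\tau$ and the zero section of $\fG_J$. The zero section of a vector bundle stack $\fG$ has a refined Gysin map $0^!_\fG$: one specializes to the normal cone, pushes forward to $\fG$, and inverts flat pullback. It is bivariant and functorial \cite[Thm.\ 2.1.12]{Kr}, \cite[\S\S3--4]{Ma}. These results apply because $Z_0$ is representable over $X$ and so has affine stabilizers. We obtain a bivariant class for $Z_0\to Z$,
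\begin{equation}\label{xi}
\xi(Z,J,\Lam)=\eps(\Lam)\;e(\langle\Lam/J\rangle)\cap0^!_{\fG_J}.
\end{equation}
It raises dimension by $\dim T^0-\dim\Lam=d$.

We shall use the excess formula. Let $\fG'\subset\fG$ be vector bundle stacks whose quotient is a vector bundle. If $\tau$ factors through $\fG'$, then
\begin{equation}\label{excess}
0^!_\fG=e(\fG/\fG')\cap0^!_{\fG'}.
\end{equation}
It holds because $\fG'$ is the preimage of the zero section under the smooth map $\fG\to\fG/\fG'$.

\begin{lemm}\label{key}
Let $(Z,J,\Lam)$ and $(Z',J',\Lam')$ be Lagrangian triples, and let $h:Z'\to Z$ be any morphism over $\fC$. Then
$$\xi(Z,J,\Lam)[Z']=\xi(Z',J',\Lam')[Z'].$$
\end{lemm}

\begin{proof}
By Lemma \ref{modify}(1) and (Q3), $(Z',h^*J,h^*\Lam)$ is a Lagrangian triple whose class is the base change of $\xi(Z,J,\Lam)$. So we may assume that $h$ is the identity.

It suffices to prove the equality on a modification of $Z$, by pushforward. It also suffices to prove it on the flag bundle of a vector bundle, because pullback to it is injective. In particular we may assume that all generic subspaces below are regular. By \eqref{excess}, we may replace both $J$ and $J'$ by the span of $\tau$.

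Put $M=\Lam\cap\Lam'$; it contains $J$ and the radical. Suppose first that $M$ has codimension one in $\Lam$. By Lemma \ref{nondeg}, $\langle M^\perp/M\rangle$ is a nondegenerate quadratic bundle of rank two. Its isotropic line subbundles $\langle\Lam/M\rangle$ and $\langle\Lam'/M\rangle$ are distinct at every point, since $\Lam_z$ and $\Lam'_z$ have opposite signs. They are therefore dual to each other. Thus
$$e(\langle\Lam/J\rangle)=c_1(\langle\Lam/M\rangle)\,e(\langle M/J\rangle)=-e(\langle\Lam'/J\rangle),$$
and the sign is cancelled by $\eps(\Lam)=-\eps(\Lam')$.

In general, pass to the flag bundle of $\langle\Lam'/M\rangle$. It carries a complete flag of generic subspaces $M=M_0\subset\dots\subset M_c=\Lam'$. The pairing between $\Lam/M$ and $\Lam'/M$ is perfect. Hence
$$\Lam_i=M_i+(\Lam\cap M_i^\perp)$$
is a chain of Lagrangians from $\Lam$ to $\Lam'$, all containing $J$, in which neighbours meet in codimension one. The first case applies to each step.
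\end{proof}

Lagrangian triples are produced as follows. Let $Z$ be normal, integral and representable over $\fC$. Let $J$ be the span of $\tau$, and let $P$ be the sum of $J$ and the generic radical. We call $Z$ \emph{prepared} if $J$, $P$ and $P^\perp$ are regular. By Lemma \ref{modify}, every integral stack representable over $\fC$ has a prepared modification.

For prepared $Z$, the bundle $\langle P^\perp/P\rangle$ is nondegenerate of rank $2m$. Let $\pi:\tilde Z\to Z$ be its bundle of isotropic flags of length $m$. The top member of the tautological flag defines a Lagrangian $\Lam\supset P$. It is regular, since on charts $V_\Lam$ is the preimage in $V_{P^\perp}$ of a subbundle. So $(\tilde Z,J,\Lam)$ is a disjoint union of Lagrangian triples.

The map $\pi$ is a tower of smooth quadric bundles of dimensions $2m-2,\dots,2,0$. Let $h_1,\dots,h_m$ be their hyperplane classes, and put $\theta=2^{-m}\prod_ih_i^{2m-2i}$. The $i$-th quadric is a divisor of class $2h_i$ in a projective bundle. Hence, as in \cite{EG},
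\begin{equation}\label{theta}
\pi_*(\theta\cap\pi^*a)=a
\end{equation}
for every class $a$, after any base change. We define a bivariant class for $Z_0\to Z$ by
$$\xi_Z(a)=\pi_*\bigl(\theta\cap\xi(\tilde Z,J,\Lam)(\pi^*a)\bigr).$$
This is the only place where we divide by $2$. If all $q_p$ vanish, then $m=0$ and $\theta=1$.

\begin{lemm}\label{prepared}
Let $Z$ be prepared, and let $Z'\to Z$ be representable. If $(Z',J',\Lam')$ is a Lagrangian triple, then $\xi_Z[Z']=\xi(Z',J',\Lam')[Z']$. If $Z'$ is prepared, then $\xi_Z[Z']=\xi_{Z'}[Z']$.
\end{lemm}

\begin{proof}
In the first case, the components of $Z''=\tilde Z\times_ZZ'$ are smooth over $Z'$, and they become Lagrangian triples by pullback from $Z'$. Lemma \ref{key} gives $\xi(\tilde Z,J,\Lam)[Z'']=\xi(Z',J',\Lam')[Z'']$. Cap with $\theta$, push forward, and use \eqref{theta}. In the second case, apply the first case to the components of $\tilde Z'$, and use \eqref{theta} for $Z'$.
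\end{proof}

\begin{prop}\label{gysin}
There is a unique bivariant class $s^!$ for $s:X\to\fC$ whose base change to each Lagrangian triple $(Z,J,\Lam)$ is $\xi(Z,J,\Lam)$.
\end{prop}

\begin{proof}
Let $Y\to\fC$ be representable, and let $A\subset Y$ be an integral closed substack. Choose a prepared modification $\rho:Z\to A$ and put
$$s^![A]=\rho_*\xi_Z[Z]\in A_*(Y_0).$$
Two choices are dominated by a third, so by Lemma \ref{prepared} this does not depend on $Z$. The same lemma gives:
\begin{equation}\label{star}
\text{if $Y\to\fC$ factors through a prepared $Z$, then $s^!=\xi_Z$ on cycles of $Y$.}
\end{equation}

We check three properties on cycles, keeping the notation $\rho:Z\to A$.

\emph{Pushforward.} Let $g:A'\to A$ be projective and surjective, with $A'$ integral. Let $A''$ be the component of $A'\times_AZ$ birational to $A'$, with projection $g'':A''\to Z$. A prepared modification of $A''$ is also one of $A'$. By \eqref{star},
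$$g_*s^![A']=\rho_*g''_*\xi_Z[A'']=\deg(g)\,\rho_*\xi_Z[Z]=s^!g_*[A'],$$
where $\deg(g)=0$ if the dimension drops.

\emph{Rational equivalence.} The divisor of a rational function on $A$ is the pushforward of its divisor on $Z$. By \eqref{star}, $s^!$ kills the latter.

\emph{Flat pullback.} For a flat $Y'\to Y$, the cycle $[A\times_YY']$ is the pushforward of $[Z\times_YY']$. By \eqref{star}, the compatibility follows from that of $\xi_Z$.

By definition \cite[\S2.1]{Kr}, an element of $A_*(Y)$ has the form $g_*(p^*)^{-1}b$, where $g:Y_1\to Y$ is projective, $p:B\to Y_1$ is a vector bundle, and $b$ is a cycle on $B$. We send it to $g_*(p^*)^{-1}s^!b$. The relations in that definition come from rational equivalence, from pullback along surjections of bundles, and from projective pushforward of cycles. The three properties show that they are respected. The resulting map commutes with projective pushforward and flat pullback, and \eqref{star} holds for all classes. Commutation with a refined Gysin map then need only be checked on the classes $[A]$, hence on $[Z]$, where it follows from \eqref{star}.

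Finally, \eqref{theta} gives
\begin{equation}\label{generate}
[A]=\rho_*\pi_*\bigl(\theta\cap[\tilde Z]\bigr).
\end{equation}
So a bivariant class is determined by its values on the fundamental classes of Lagrangian triples. This proves uniqueness. With Lemmas \ref{key} and \ref{prepared}, it also shows that $s^!$ has the required base changes.
\end{proof}

Let $M^\circ\to\cM\times\mathbb A^1$ be the deformation space of $f$ \cite[\S5.1]{Kr}, \cite{Ma}. Its fiber over $0$ is $\fC$, and the complement is $\cM\times\mathbb G_m$. For a representable $Y\to\cM$ and $a\in A_*(Y)$, extend $a\times\mathbb G_m$ to $M^\circ\times_\cM Y$ and intersect with the fiber over $0$. This defines the specialization $\sigma:A_*(Y)\to A_*(\fC\times_\cM Y)$. It is bivariant, because open restriction and intersection with that fiber commute with the three basic operations. We have proved the following.

\begin{defi-theo}
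The composite $f^!_\phi=s^!\circ\sigma$ is a bivariant class for $f$ that raises dimension by $d$. It is defined over $\mathbb Z$ if all $q_p$ vanish. For $\cM$ of pure dimension we put
$$[X,\phi]\virt=f^!_\phi[\cM]=s^![\fC]\in A_{\dim\cM+d}(X).$$
\end{defi-theo}

By Proposition \ref{glue}, the class depends only on the spaces $\Ob_p\supset T^1_p$, their limits, forms and signs. The next two propositions prove Theorem \ref{main}(1).

\begin{prop}\label{base}
Let $v:\cM'\to\cM$ be representable, and let $f':X'\to\cM'$ be the base change of $f$. Then $\phi$ induces a theory $\phi'$ of $f'$, and $f'^!_{\phi'}$ is the base change of $f^!_\phi$. In particular, if $\cM$ has pure dimension and $v$ is a regular closed immersion, then
$$v^![X,\phi]\virt=[X',\phi']\virt .$$
\end{prop}

\begin{proof}
The map $L|_{X'}\to L'$ is bijective on $h^0$ and surjective on $h^{-1}$, and $\fC'$ is a closed substack of $\fC|_{X'}$. Composing the $\phi_\alpha$ with this map gives $\phi'$, with the same $T^0_p$, $\Ob_p$, forms and signs. On charts we have $N'\subset N\subset V$. So a Lagrangian triple for $\phi'$ is one for $\phi$, with the same class \eqref{xi}. By uniqueness, $s'^!$ is the base change of $s^!$.

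The deformation space of $f'$ is closed in $M^\circ\times_\cM\cM'$. Hence, over $\cM'$, the map $\sigma$ is $\sigma'$ followed by pushforward. This proves the first claim. The second follows from bivariance and $v^![\cM]=[\cM']$.
\end{proof}

\begin{prop}
Let $g:X'\to X$ be smooth and representable, of relative dimension $r$. Then $\phi$ induces a theory $\phi'$ of $fg$, of dimension $d+r$, and $(fg)^!_{\phi'}=g^*f^!_\phi$.
\end{prop}

\begin{proof}
On affine charts, $L'\cong L\oplus\Omega_g$. Adding $\Omega_g$ to each $\phi_\alpha$ gives $\phi'$. This replaces $T$ by $T\oplus T_g$, and changes neither $N\subset V$ nor $T^1_p\subset\Ob_p$.

Locally, $g$ is the base change of a smooth map between ambient spaces smooth over $\cM$. So the map of deformation spaces is smooth, and $\sigma'=\mu^*\sigma$ for the induced smooth map $\mu:\fC'\to\fC$. It remains to prove $s'^!\mu^*=g^*s^!$.

By \eqref{generate} we test this on $[Z]$, for a Lagrangian triple $(Z,J,\Lam)$. The components of $Z'=Z\times_\fC\fC'$ are Lagrangian triples for $\phi'$, with the pulled back $J$ and $\Lam$. The map $\fG'_J\to\fG_J|_{Z'}$ is smooth with kernel $BT_g$. Thus the zero section of $\fG'_J$ is the smooth map $Z'\to BT_g$ followed by a flat base change of the zero section of $\fG_J$. Functoriality gives $0^!_{\fG'_J}[Z']=g^*0^!_{\fG_J}[Z]$, and the claim follows from \eqref{xi}.
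\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\phi$ be semi-perfect in the sense of \cite[Def.\ 3.1]{CL}, with obstruction sheaf $\cO b$. We treat each connected component of $X$ separately. The $E_\alpha$ are perfect of amplitude $[-1,0]$, so $\Ext^1(E_\alpha|_A,A)=\cO b\otimes A$ for every ring $A$ over a chart. Hence the fibers of the transition maps respect limits.

These fibers are the identity on $T^1_p$ at closed points, as shown in the proof of \cite[Prop.\ 2.10]{CL}. The same follows at any other point: on a dense open subset of its closure, $T^1$ and $\Ob$ are vector bundles and the maps in question are bundle maps. With $q_p=0$ and $\eps=1$, we get a quadratic semi-perfect theory.

Let $X$ be proper. Let $A\subset\fC$ be integral, and let $Y\subset X$ be the closure of its image. The contribution of $A$ to the Chang--Li cycle is $n^{-1}g_*0^!_{\mathcal V}[D_A]$ \cite[Prop.\ 3.4]{CL}. Here $g:S\to Y$ is any generically finite map of degree $n$ from a projective variety, and $\mathcal V\to g^*\cO b$ is a surjection from a vector bundle. The subscheme $D_A\subset\mathcal V$ is the closure of the preimage of the image of $A$ over the generic point of $S$.

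We may take $S$ normal, with $T^1$ and $\Ob$ regular. Then $\langle\Ob/0\rangle$ is $g^*\cO b$ modulo torsion, so it is a quotient bundle of $\mathcal V$. Let $A_S\subset\fG_{T^1}$ be the closure of the generic part of $A\times_YS$. Its cycle pushes forward to $n[A]$. The smooth map $\fG_{T^1}\to\langle T^1/0\rangle$ is a gerbe over the generic point of $S$. Hence $A_S$ is the preimage of a reduced closed subscheme $A'\subset\langle T^1/0\rangle$, and $D_A$ is the preimage of $A'$ in $\mathcal V$.

The normalized components of $A_S$, with $J=T^1$ and $\Lam=\Ob$, are Lagrangian triples. Therefore
$$s^![A_S]=e(\langle\Ob/T^1\rangle)\cap0^!_{\langle T^1/0\rangle}[A']=0^!_{\langle\Ob/0\rangle}[A']=0^!_{\mathcal V}[D_A].$$
Push forward to $X$, divide by $n$, and sum over the components of $[\fC]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By \cite{OT}, the dual of the obstruction complex has a self-dual resolution $[T\to B\to T^\vee]$, where $B$ is a special orthogonal bundle of rank $2n$. The pullback $C\subset B$ of $\fC$ is isotropic. The Oh--Thomas cycle is $\sqrt e(B,\tau)[C]$, where $\sqrt e(B,\tau)$ is the square root Euler class localized by the tautological section. This class is bivariant. If $\tau$ lies in a maximal isotropic subbundle $B'$, it equals the localized Euler class $e(B',\tau)$ times the sign of $B'$; see \cite[\S3]{OT} and \cite[Lemma 4.5]{KP}.

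Let $K_p\subset B_p$ be the image of $T$. Then $\Ob_p=K_p^\perp/K_p$ inherits a nondegenerate form. We give a Lagrangian the sign of its preimage in $B_p$. Conditions (Q1)--(Q4) hold with $d=\rank T-n$.

Let $(Z,J,\Lam)$ be a Lagrangian triple projective over $\fC$, and put $Z_C=Z\times_\fC C$. Then $V_\Lam$ is a global maximal isotropic subbundle of $B|_Z$. Apply \eqref{excess} to $\fG_J\subset[V_\Lam/T]$, and factor the zero section of $[V_\Lam/T]$ through $V_\Lam$. This gives
$$s^![Z]=\eps(\Lam)\,e(V_\Lam,\tau)[Z_C]=\sqrt e(B,\tau)[Z_C].$$
By \eqref{generate}, $s^![\fC]=\sqrt e(B,\tau)[C]$.
\end{proof}

\section{Virtual cycles of derived objects on fourfolds}

Let $W$ be a smooth projective fourfold with a trivialization of its canonical bundle. Let $\fD$ be the stack of perfect complexes $\mathcal F$ on $W$ with $\Ext^{<0}(\mathcal F,\mathcal F)=0$. It is an Artin stack, locally of finite type \cite{Li}. Let $K$ be the perfect complex on $\fD$ with fibers $R\Hom(\mathcal F,\mathcal F)$. The derived structure on $\fD$ gives a morphism
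$$\mathbb E=(K[1])^\vee\longrightarrow\mathbb L_\fD$$
whose cone lies in degrees $\le-2$ \cite{TV,STV}.

An \emph{orientation} of a stack $X$ over $\fD$ is a generator $\omega$ of $\det K|_X$ whose square is $1$ under Serre duality, as in \cite{BJ,OT}. We include in this term the requirement that $\chi=\chi(\mathcal F,\mathcal F)$ be even, and we take $\chi$ constant.

\begin{theo}\label{cy4}
Let $X$ be an oriented Deligne--Mumford stack whose structure map $g:X\to\fD$ is smooth of relative dimension $r$. The spaces $\Ext^2(\mathcal F_p,\mathcal F_p)$, with their Serre forms, define a quadratic semi-perfect obstruction theory of $X$ over $\Spec k$. It gives a virtual cycle
$$[X]\virt\in A_{r-\chi/2}(X).$$
\end{theo}

We begin with isotropy. Qu \cite{Qu} showed that isotropy of the reduced cone can be approached without the derived Darboux theorem. The following proof is a quadratic variant of the cone reduction of \cite{KL}.

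\begin{lemm}\label{iso}
Let $U\subset\mathbb A^n$ be a closed subscheme. Suppose that quadratic forms on $\Ext^1(L_U|_A,A)$ are given for all $\Spec A\to U$, naturally in $A$. Then they vanish at all points of the intrinsic normal cone of $U$ over $k$.
\end{lemm}

\begin{proof}
Let $I$ be the ideal of $U$. The forms define a quadratic function on $N=\Spec\Sym(I/I^2)$ that is invariant under translation by $T_{\mathbb A^n}|_U$. Write it as $\sum_j[a_j][b_j]$ with $a_j,b_j\in I$, and put $w=\sum_ja_jb_j$. Differentiating along the translations shows that $\partial w/\partial x_i\in I^2$ for all $i$. We may assume $w\ne0$.

The normal cone is the divisor $t=0$ in $\Spec k[x][t,I/t]$, and our function on it is $w/t^2$. Each of its components is dominated by a prime divisor of the normalization. The valuation $\nu$ of that divisor satisfies $\nu(I)\ge\nu(t)>0$. Write its completed local ring as $\kappa[[z]]$ with $\kappa\supset k$. Since the characteristic is zero and $\nu(w)>0$,
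$$\nu(w)-1=\nu\Bigl(\sum_i\frac{\partial w}{\partial x_i}\frac{dx_i}{dz}\Bigr)\ge2\nu(t).$$
So $w/t^2$ vanishes on the divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy4}]
Let $U\to X$ be \'etale with $U$ affine. Since $\Omega_g|_U$ is projective, the connecting map $\Omega_g[-1]\to\mathbb L_\fD|_U$ lifts to $\mathbb E|_U$; compare the local construction in \cite[Lemma 5.4]{Ku}. Let $E_U$ be the cone of the lift, and complete it to a morphism of triangles. By the five lemma, $E_U\to L_U$ is an obstruction complex.

For every $\Spec A\to U$, the two triangles give compatible isomorphisms
$$\Ext^1(L_U|_A,A)\cong\Ext^1(\mathbb L_\fD|_A,A),\qquad\Ext^1(E_U|_A,A)\cong\Ext^2(\mathcal F_A,\mathcal F_A).$$
The right sides do not involve the chart or the lift. They therefore supply pointwise equivalences that satisfy the cocycle condition.

The Serre form $q(a)=\int\operatorname{tr}(a\circ a)$ is defined naturally for every $A$. This gives (Q2), and Lemma \ref{iso} gives (Q4). At a point the form is nondegenerate, and there is an exact sequence
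$$0\to\Hom(\mathcal F,\mathcal F)\to T_{g,p}\to T^0_p\to\Ext^1(\mathcal F,\mathcal F)\to0 .$$
With $\chi=2\dim\Hom-2\dim\Ext^1+\dim\Ext^2$, this gives (Q1) for $d=r-\chi/2$.

It remains to define the signs. Over a point or an arc, represent $K$ by a complex of finite free modules in degrees $0$ to $4$, and Serre duality by a chain map. Let $\Lam$ be a Lagrangian at the point, or at the generic point of the arc. Put $K_\Lam=[K^0\to K^1\to\tilde\Lam]$, where $\tilde\Lam\subset K^2$ is the direct summand of cocycles with generic class in $\Lam$. The pairing vanishes on $K_\Lam$, so it induces a map $K/K_\Lam\to K_\Lam^\vee[-4]$. This is a quasi-isomorphism. Indeed, it suffices to check it on the closed fiber, where it says that $\Lam$, respectively $\lim\Lam$, is Lagrangian.

Taking determinants \cite{KM}, we get a generator $\omega_\Lam$ of $\det K$. Along an arc it reduces to $\omega_{\lim\Lam}$. At a point, dual bases of the cohomology show that its square is $\pm1$. So $c(\Lam)=\omega/\omega_\Lam$ is a fourth root of unity, and $c(\lim\Lam)=c(\Lam)$. An isometry of $\Ext^2$ taking $\Lam$ to $\Lam'$ takes $\omega_\Lam$ to $\omega_{\Lam'}$, and it has determinant $(-1)^{\dim\Lam/(\Lam\cap\Lam')}$. Fix $\sqrt{-1}\in k$, put $\eps(\Lam)=1$ if $c(\Lam)\in\{1,\sqrt{-1}\}$, and put $\eps(\Lam)=-1$ otherwise. Then (Q3) holds.
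\end{proof}

For a smooth projective family of such fourfolds over a smooth base $B$, the same proof gives all the axioms for $X\to B$ except (Q4). Whenever the relative cone is isotropic, Proposition \ref{base} shows that $[X]\virt$ restricts to $[X_b]\virt$ for every closed point $b\in B$.

\section{Further comments}

The forms can be degenerate and change rank on a connected scheme. Let $X=\Pi\cup\Pi'$ be two planes in $\mathbb P^4$ that meet at a point $p$. Let $B$ be a vector bundle on $X$, and take $E=L\oplus B^\vee[1]$. The local equations $x_iy_j$ identify $T^1_p$ with the space of $2\times2$ matrices. Let $q_p$ be the determinant, with $B_p$ as its radical, and let $q=0$ elsewhere. The limits of the zero subspace from $\Pi$ and from $\Pi'$ are planes in the two rulings of the quadric $\det=0$. With opposite signs on $\Pi$ and $\Pi'$, we obtain a theory of dimension $2-\rank B$. The cone has no component over $p$, and $[X]\virt=e(B)\cap([\Pi]-[\Pi'])$.

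\medskip
The coefficient ring in Theorem \ref{main} is optimal. Take $X=\cM=BSO(2m)$, with the standard representation as obstruction bundle. The virtual cycle is the Edidin--Graham class. For $m\ge2$ it has no integral lift, by Field's computation of the Chow ring \cite{Fi}.

\medskip
The following families are proper over $\cM=\Spec k[t]$. Each violates the indicated hypothesis. In each, the fibers $X_0$ and $X_1$ inherit quadratic semi-perfect theories of dimension zero, but their virtual cycles have different degrees. Unless stated otherwise, $q=0$ and $\eps=1$.
\begin{enumerate}
\item \emph{Constancy of $d$.} On $X=\mathbb P^1\times\mathbb A^1$, take $E=L\oplus(\cO_{X_0}(-1)\oplus\cO_{X_1}(-2))[1]$. The degrees are $1$ and $2$.
\item \emph{Compatibility with limits.} On the same $X$, glue trivial obstruction line bundles by the cocycle of $\cO(1)$ at the points of $X_0$, and by $1$ elsewhere. The degrees are $1$ and $0$.
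\item \emph{Continuity of the signs.} On the same $X$, take the obstruction bundle $\cO(1)$, with $\eps=-1$ exactly on $X_0$. The degrees are $-1$ and $1$.
\item \emph{Compatibility with $T^1$.} Let $X\subset\mathbb P^1\times\mathbb A^1$ be cut out by $tx$, where $x$ is a nonzero section of $\cO(1)$. The obstruction sheaf is $\cO_{X_0}(1)$. Reglue it to $\cO_{X_0}(2)$. The degrees become $2$ and $1$.
\item \emph{Isotropy.} Let $X\subset\mathbb A^1\times\mathbb A^1$ be cut out by $x^2$ and $t$, and take $E=L$. The two equations give coordinates $u,v$ on the obstruction space; put $q=uv$. The degrees are $\pm2$ and $0$.
\end{enumerate}

\medskip
We have worked only with Chow groups. We have not proved a torus localization formula, a composition law for non-smooth morphisms, or a $K$-theoretic refinement. Under their stronger global hypotheses, such results are found in \cite{OT,Pa,BKLT}.

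\begin{thebibliography}{BKLT}

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem[Bo]{Bo} A. Bojko, \emph{Wall-crossing for Calabi--Yau fourfolds: framework, tools, and applications}, arXiv:2507.05922.

\bibitem[BKLT]{BKLT} A. Bojko, N. Kuhn, H. Liu and F. Thimm, \emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.

\bibitem[BJ]{BJ} D. Borisov and D. Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. 21 (2017).

\bibitem[CL]{CL} H.-L. Chang and J. Li, \emph{Semi-perfect obstruction theory and DT invariants of derived objects}, arXiv:1105.3261.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Characteristic classes and quadric bundles}, Duke Math. J. 78 (1995).

\bibitem[Fi]{Fi} R. Field, \emph{The Chow ring of the classifying space $BSO(2n,\mathbb C)$}, J. Algebra 350 (2012).

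\bibitem[Ki]{Ki} Y.-H. Kiem, \emph{Localizing virtual fundamental cycles for semi-perfect obstruction theories}, arXiv:1611.02342.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

\bibitem[KP]{KP} Y.-H. Kiem and H. Park, \emph{Localizing virtual cycles for Donaldson--Thomas invariants of Calabi--Yau 4-folds}, arXiv:2012.13167.

\bibitem[KS]{KS} Y.-H. Kiem and M. Savvas, \emph{$K$-theoretic generalized Donaldson--Thomas invariants}, arXiv:1912.04966.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[Ku]{Ku} N. Kuhn, \emph{Spin structures on perfect complexes}, arXiv:2410.20623.

\bibitem[Le]{Le} S. Lee, \emph{Intersection theories of coherent sheaf stacks and virtual pull-backs via semi-perfect obstruction theories}, arXiv:1909.05058.

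\bibitem[LT]{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc. 11 (1998).

\bibitem[Lie]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[Pa]{Pa} H. Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.

\bibitem[Qu]{Qu} F. Qu, \emph{Simple obstructions and cone reduction}, arXiv:2405.16779.

\bibitem[STV]{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).

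\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\end{thebibliography}

\end{document}
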